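\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{te}{Theorem}[section]
\newtheorem*{te*}{Theorem}
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\newtheorem*{co*}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[te]{Definition}
\newtheorem{ex}[te]{Example}
\newtheorem{ob}[te]{Remark}
\newtheorem{pr}[te]{Problem}
\newtheorem*{pr*}{Problem}
\numberwithin{equation}{section}

\title{Stability of syzygy bundles\\ in arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

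The stability of syzygy bundles on projective space has been studied since Flenner's work on restriction theorems \cite{Fle84}, and Brenner showed how it leads to formulas for tight closure \cite{Bre08}. A basic question is which degrees the generators of an ideal can have if their syzygy bundle is stable.

Let $f_1,\ldots,f_n$ be forms in $K[X_0,\ldots,X_N]$ of degrees $1\le d_1\le\cdots\le d_n$. Their syzygy sheaf is
\[\syz(f_1,\ldots,f_n):=\ker\Big(\bigoplus_{i=1}^n\OO(-d_i)
   \xrightarrow{\ f_1,\ldots,f_n\ }\OO\Big).\]
It is a vector bundle when the ideal $(f_1,\ldots,f_n)$ is primary to $\mm=(X_0,\ldots,X_N)$. The main theorem of Macias Marques's thesis \cite[theorem~3.9]{MM09} settles the case of a single degree~$d$. If $N\ge2$ and $N+1\le n\le\binom{d+N}{N}$, then some $n$ monomials of degree~$d$ have a stable syzygy bundle, unless $(N,d,n)=(2,2,5)$. This was published in \cite{CMM10} and \cite{MMR11}, and Coand\u{a} proved the case $N\ge3$ independently \cite{Coa11}. The thesis leaves the general case open \cite[problem~3.10]{MM09}.

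\begin{pr*}
For which $N$, $n\ge N+1$ and $d_1\le\cdots\le d_n$ is there a family of monomials of these degrees whose syzygy bundle on $\pp^N$ is stable, or semistable?
\end{pr*}

We solve this problem completely, in every characteristic. We also solve the corresponding problem for general forms on any smooth projective variety whose Picard group is generated by an ample line bundle with at least three independent sections.

Both answers use the same two conditions. Write $R_j:=H^0(\OO(j))$, and let
\[\mu:=\frac{d_1+\cdots+d_n}{n-1},\qquad D:=\lceil\mu\rceil-1 .\]
For forms without a common factor, the slope of the syzygy sheaf is $-\mu$. The conditions are
\begin{equation}\tag{A}\label{A}
d_n<\mu ,
\end{equation}
\begin{equation}\tag{B}\label{B}
\sum_{i=1}^n\dim R_{D-d_i}\le\dim R_D .
\end{equation}
The first is the strict form of an inequality of Brenner \cite[section~2]{Bre08}. The second says that a dimension count does not force a syzygy of degree~$D$. It holds automatically if $d_n<\mu-1$.

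Let us recall some earlier contributions. For unequal degrees, the case $n=N+1$ is covered in characteristic zero by Bohnhorst and Spindler \cite{BS92}. Brenner studied three and four forms, and gave a test for the stability of any given family of monomials \cite{Bre08}. Cook and Nagel studied four monomials in three variables in connection with the weak Lefschetz property \cite{CN11,CN16}. On varieties of Picard rank one, the results of Ein, Lazarsfeld and Mustopa \cite{ELM13}, Jiang and Ren \cite{JR25}, and Sarkar \cite{Sar26} concern complete linear systems. In characteristic zero and dimension at least two, Sarkar proves stability for all of these that are base point free, provided every ample line bundle has two independent sections. Mir\'o-Roig and Salat-Molt\'o ask for which dimensions a linear subsystem can have a stable syzygy bundle \cite[question~2.4]{MS23}, and answer this in many cases on products of two projective spaces.

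\bigskip

The paper is organised as follows. In \textbf{section~\ref{s1}} we put the degrees in a normal form and collect the tools we need.

In \textbf{section~\ref{s2}} we prove the main theorem. As in the work of Cook and Nagel, a monomial may be pictured as the simplex of its multiples of degree~$D$. We show that any one of these simplices can be enlarged without losing stability. This reduces the problem to equal degrees, or to a few larger simplices together with many points. In the second case we place the larger simplices alternately along two sides of a triangle.

\begin{te*}[\ref{mainmon}]
Let $N\ge2$ and $n\ge N+1$. There is an $\mm$-primary family of monomials of degrees $d_1\le\cdots\le d_n$ whose syzygy bundle on $\pp^N$ is stable if and only if \eqref{A} and \eqref{B} hold, with the single exception of five quadrics on $\pp^2$.
\end{te*}

In \textbf{section~\ref{s3}} we pass to other varieties, where there need be no torus action. For equal degrees we refine the proof of Green's vanishing theorem, replacing points by groups of points. For unequal degrees we count sections of the quotient by a destabilising subsheaf.

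\begin{te*}[\ref{maingen}]
Let $X$ be a smooth projective variety with $\Pic X=\zz\cdot\OO(1)$, where $\OO(1)$ is ample and $h^0(\OO(1))\ge3$. Let $n\ge2$. The syzygy sheaf of general forms on $X$ of degrees $d_1\le\cdots\le d_n$ is stable if and only if \eqref{A} and \eqref{B} hold.
\end{te*}

The degrees need not be large, and the number $3$ cannot be lowered. The theorem applies, for instance, to Grassmannians and smooth complete intersections of dimension at least three, and to K3 surfaces of Picard rank one. For equal degrees it answers the question of Mir\'o-Roig and Salat-Molt\'o on all these varieties.

In \textbf{section~\ref{s4}} we drop all conditions on the degrees. We compute the lowest possible Harder--Narasimhan polygon and show that monomials always attain it on~$\pp^N$. This gives the other half of the problem.

\begin{co*}[\ref{semi}]
Let $N\ge2$ and $n\ge N+1$. There is an $\mm$-primary family of monomials of degrees $d_1\le\cdots\le d_n$ whose syzygy bundle on $\pp^N$ is semistable if and only if $d_n\le\mu$ and \eqref{B} holds.
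\end{co*}

We end with two open questions in \textbf{section~\ref{s5}}.

\section*{Notation and conventions}

The field $K$ is algebraically closed, of any characteristic. Unless stated otherwise, $X$ is a smooth projective variety over $K$ with $\Pic X=\zz\cdot\OO(1)$, where $\OO(1)$ is ample and $h^0(\OO(1))\ge3$. The main example is $\pp^N$ with $N\ge2$. Elements of $R_j$ are called forms of degree~$j$, and $R:=\bigoplus_jR_j$. For $j\ge0$ we put
\[p(j):=\dim R_j-1,\qquad \delta(j):=\dim R_j-\dim R_{j-1},\]
so that $\delta(0)=1$ and $p(j)=\delta(1)+\cdots+\delta(j)$.

A torsion-free sheaf has degree $c$ if its determinant is $\OO(c)$. It is stable if all its non-zero subsheaves of smaller rank have smaller slope. Given integers $k_1,\ldots,k_n$ and a set of indices $J$, we write
\[k_J:=\sum_{j\in J}k_j,\qquad \sigma_j:=k_1+\cdots+k_j,\qquad |k|:=\sigma_n .\]
We write $k'\ge k$ if $k_i'\ge k_i$ for all $i$, and $[a,b]$ for a set of consecutive integers.

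\section{Preliminaries}\label{s1}

In this section we derive the inequalities on the Hilbert function that are used throughout, introduce a normal form for the degrees, and state the known results on which we rely.

\subsection{The Hilbert function and the type of a family}

\begin{lem}\label{hopf}
For $i,j\ge0$ we have $\delta(i+j)\ge\delta(i)+\delta(j)-1$. Hence $\delta$ is strictly increasing, $p$ is convex, and for $a,b\ge0$,
\begin{align}
p(a+b)-p(a)-p(b)&\ge ab\,(\delta(1)-1)\ge ab,\label{super}\\
2p(a)&\le a\,(\delta(a+1)+1).\label{half}
\end{align}
\end{lem}
\begin{proof}
The first statement is the classical lemma of Hopf. Let $0\ne x\in R_1$. Since $\OO(1)$ generates $\Pic X$, the divisor of $x$ is prime, so $S:=R/xR$ is a domain, with $\dim S_j=\delta(j)$. The projectivised kernel of $S_i\otimes S_j\to S_{i+j}$ therefore misses the Segre variety, which has dimension $\delta(i)+\delta(j)-2$. This gives the inequality.

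As $\delta(1)\ge2$, the function $\delta$ is strictly increasing. The left side of \eqref{super} equals $\sum_{j=1}^b(\delta(a+j)-\delta(j))$, and each term is at least $\delta(a)-1\ge a(\delta(1)-1)$. For \eqref{half}, add the inequalities $\delta(i)+\delta(a+1-i)\le\delta(a+1)+1$ for $1\le i\le a$.
\end{proof}

By \eqref{super}, a general form of positive degree is irreducible.

\begin{defin}
A \emph{type} is a sequence of integers $(e;k)=(e;k_1,\ldots,k_n)$ with $n\ge2$, $e\ge1$ and all $k_i\ge0$. Put $D:=e+|k|$. A \emph{family of type} $(e;k)$ is a family $f=(f_1,\ldots,f_n)$ with $f_i\in R_{D-k_i}$. The type is \emph{admissible} if
\[n-1\le P(e;k):=p(D)-\sum_{i=1}^np(k_i).\]
\end{defin}

For such a family we write
\[A:=\bigoplus_{i=1}^n\OO(k_i),\qquad A_j:=\bigoplus_{i=1}^j\OO(k_i),\qquad
  E(f):=\syz(f)(D)=\ker\big(A\to\OO(D)\big).\]
If $f$ has no common factor, then $E(f)$ has rank $n-1$ and degree $-e$. Repeated use of \eqref{super} shows that
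\begin{equation}\label{Plow}
P(e;k)\ge p(e)+\#\{i:k_i>0\}.
\end{equation}

Let $d_1\le\cdots\le d_n$ satisfy \eqref{A}. Put $D=\lceil\mu\rceil-1$, $k_i=D-d_i$ and $e=(n-1)(\mu-D)$. Then $k_i\ge0$, $1\le e\le n-1$ and $D=e+|k|$. We call this type the \emph{normal form} of the degrees. It is admissible exactly when \eqref{B} holds.

\subsection{Stability of syzygy sheaves}

\begin{prop}\label{nec}
Let $f_1,\ldots,f_n$ be forms of degrees $1\le d_1\le\cdots\le d_n$ with no common factor. If $\syz(f)$ is semistable, then $d_n\le\mu$ and \eqref{B} holds. If it is stable, then \eqref{A} holds.
\end{prop}
\begin{proof}
The sheaf $\syz(f)(D)$ is semistable of negative slope, so it has no non-zero sections. This gives \eqref{B}. For $n=2$, condition \eqref{A} is trivial. For $n\ge3$, the projection $\syz(f)\to\OO(-d_n)$ is non-zero, since $f_1,\ldots,f_{n-1}$ are not all zero. Its image is a quotient of rank one and degree at most $-d_n$, and the inequalities follow.
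\end{proof}

Following \cite{Bre08} and \cite{Coa11}, we describe subsheaves by Pl\"ucker coordinates. A subsheaf $F\subseteq A$ of rank $r\ge1$ and degree $-\ve$ determines forms $g_I\in R_{\ve+k_I}$, indexed by the $r$-element subsets $I$ of $[1,n]$. We have $g_I\ne0$ exactly when the summands with index outside $I$ give a basis of the generic fibre of $A/F$. Moreover, $F\subseteq E(f)$ if and only if
\begin{equation}\label{koszul}
\sum_{i\notin I'}\pm f_i\,g_{I'\cup\{i\}}=0\qquad\text{whenever }|I'|=r-1,
\end{equation}
with the signs of the Koszul complex. Here, and in the next lemma, the $k_i$ may also be negative.

\begin{lem}\label{closed}
Fix the degrees, and integers $r\ge1$, $\ve$, $j$ and $u$. The families $f$ for which $E(f)$ has a subsheaf $F$ with
\[\rk F=r,\qquad\deg F\ge-\ve,\qquad\rk(F\cap A_j)\ge u\]
form a closed set.
\end{lem}
\begin{proof}
Such a subsheaf exists if and only if there are $g_I\in R_{\ve+k_I}$, not all zero, which satisfy the Pl\"ucker relations and \eqref{koszul}, and vanish whenever $|I\cap[1,j]|<u$. In one direction, multiply the coordinates of $F$ by a form of degree $\deg F+\ve$. In the other, the $g_I$ define a subspace of the generic fibre of $E(f)$, and they are a common multiple of the coordinates of the corresponding saturated subsheaf. The set in question is thus the image of a closed set under the projection along $\pp(\bigoplus_IR_{\ve+k_I})$.
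\end{proof}

Having a common factor is also a closed condition. So if one family with no common factor has a stable syzygy sheaf, then so does the general family of the same degrees.

Now let $X=\pp^N$, and let $m_1,\ldots,m_n$ be monomials forming a family of type $(e;k)$. For $J\subseteq[1,n]$, let $d_J$ be the degree of $\gcd(m_j:j\in J)$, and put
\[\ve(J):=D-d_J-k_J .\]
The subsheaf of $E(m)$ formed by the syzygies of this subfamily has rank $|J|-1$ and degree $-\ve(J)$. Brenner's criterion \cite[proposition~2.2 and theorem~6.3]{Bre08} then reads as follows. A proof in all characteristics is in \cite[theorem~2.1]{Coa11}.

\begin{te}[Brenner]\label{brenner}
Distinct monomials with no common factor, forming a family of type $(e;k)$, have a stable syzygy sheaf if and only if
\begin{equation}\label{crit}
e\,(|J|-1)<(n-1)\,\ve(J)\qquad\text{for all $J$ with }2\le|J|<n .
\end{equation}
\end{te}

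We also use the known results for equal degrees.

\begin{te}\label{known}
Let $N\ge2$.
\begin{enumerate}
\item \textup{(\cite{MM09,CMM10,MMR11,Coa11})} If $N+1\le n\le\binom{d+N}{N}$, there is an $\mm$-primary family of $n$ monomials of degree $d$ whose syzygy bundle is semistable, and stable if $(N,d,n)\ne(2,2,5)$.
\item \textup{(\cite[example~1.3]{Coa11})} Five general quadrics on $\pp^2$ have a stable syzygy bundle.
\end{enumerate}
\end{te}

\section{Monomials of arbitrary degrees}\label{s2}

In this section $X=\pp^N$, with $N\ge2$ and $n\ge N+1$. We call a family of monomials \emph{good} if it contains a power of each variable and satisfies \eqref{crit}. No member of a good family divides another, since $m_j\mid m_l$ would give $\ve(\{j,l\})=-k_l\le0$. By theorem~\ref{brenner}, the good families are exactly the $\mm$-primary families with a stable syzygy bundle. Note that the inequality in \eqref{crit} is automatic if $\ve(J)\ge e$.

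\subsection{Enlarging a simplex}

\begin{lem}\label{inflate}
If there is a good family of type $(e;k)$ and $k'\ge k$, then there is a good family of type $(e;k')$.
\end{lem}
\begin{proof}
We may assume that $k'$ is obtained by adding $1$ to $k_l$, so that $D$ becomes $D+1$. Let $m_1,\ldots,m_n$ be good, and let $v_t$ denote the exponent of $X_t$. For each $j\ne l$, choose an index $t=t(j)$ for which $v_t(m_j)-v_t(m_l)$ is largest. This largest value is positive, because $m_j\nmid m_l$. Put
\[m_l':=m_l,\qquad m_j':=X_{t(j)}\,m_j\quad\text{for }j\ne l .\]
This family has type $(e;k')$. If $j\ne l$ and $m_j$ is a power of $X_t$, then $t(j)=t$. So the new family contains a power of each variable, and it is enough to show that no $\ve(J)$ decreases.

The exponent of $X_t$ in $\gcd(m_j:j\in J)$ grows by at most one. It grows only if every $j\in J$ that minimises $v_t(m_j)$ has $j\ne l$ and $t(j)=t$.

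Suppose $l\in J$. An index $j$ with $t(j)=t$ has $v_t(m_j)>v_t(m_l)$, so it does not minimise $v_t$. Hence $d_J$ is unchanged. As $D$ and $k_J$ both grow by one, $\ve(J)$ is unchanged.

Suppose $l\notin J$. We must show that $d_J$ grows by at most one. Assume that the exponents of two different variables $X_t$ and $X_u$ grow. Let $i\in J$ minimise $v_t$, and let $j\in J$ minimise $v_u$. Then $t(i)=t$ and $t(j)=u$, so $j$ does not minimise $v_t$. Therefore
\[v_t(m_i)-v_u(m_i)<v_t(m_j)-v_u(m_j).\]
But the choice of $t(i)$ and $t(j)$ gives
\[v_t(m_i)-v_u(m_i)\ge v_t(m_l)-v_u(m_l)\ge v_t(m_j)-v_u(m_j),\]
a contradiction.
\end{proof}

\subsection{First cases}

We start with types in which only $k_1$ is positive.

\begin{prop}\label{one}
Let $k=(k_1,0,\ldots,0)$ with $k_1\ge1$, and suppose $p(e)<n-1\le P(e;k)$. Then there is a good family of type $(e;k)$.
\end{prop}
\begin{proof}
Take $m_1=X_0^e$. There are $P(e;k)$ monomials of degree $D$ not divisible by $m_1$. List them by increasing exponent of $X_0$, starting with $X_1^D,\ldots,X_N^D$, and take the first $n-1$. Let $w_c$ be the number of those chosen in which $X_0$ has exponent~$c$. The list contains $\delta(D-c)$ monomials with this exponent, so $w_0>w_1\ge\cdots\ge w_{e-1}$.

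Let $|J|\ge2$ and $\ve:=\ve(J)<e$. If $1\in J$, the greatest common divisor is $X_0^{e-\ve}$, with $\ve\ge1$, and
\[|J|-1\le w_{e-\ve}+\cdots+w_{e-1}<\tfrac{\ve}{e}(n-1).\]
If $1\notin J$, the greatest common divisor has $p(\ve)+1$ monomial multiples of degree~$D$. So $\ve\ge1$, and by convexity $|J|-1\le p(\ve)\le\frac{\ve}{e}p(e)<\frac{\ve}{e}(n-1)$.
\end{proof}

\begin{lem}\label{five}
For $N=2$, the family $X_0^2,\ X_1^3,\ X_1^2X_2,\ X_1X_2^2,\ X_2^3$, of type $(2;1,0,0,0,0)$, is good.
\end{lem}
\begin{proof}
Let $|J|\ge2$. If $1\in J$, then $\ve(J)=2=e$. Otherwise $\ve(J)\ge|J|-1$, and $e<n-1$.
\end{proof}

\subsection{Two sides of a triangle}

Fix $e\ge1$, $s\ge2$ and $k_1\ge\cdots\ge k_s\ge1$, and let $D=e+\sigma_s$. For $B\subseteq[1,s]$ put
\[c(B):=p(k_B)-\sum_{j\in B}p(k_j),\qquad c_j:=c([1,j]).\]
Adding a new index $j$ to $B$ increases $c(B)$ by $p(k_B+k_j)-p(k_B)-p(k_j)$. This amount is non-decreasing in both $k_B$ and $k_j$, and it is positive if $B\ne\emptyset$. In particular,
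\begin{equation}\label{interval}
c([a,b])\le c_b-c_a\qquad\text{for }1\le a\le b\le s .
\end{equation}
Define integers $G_1\le\cdots\le G_s$ by
\[G_1:=0,\qquad G_s:=e,\qquad G_j:=\lceil e\,c_j/c_{s-1}\rceil\quad\text{for }1<j<s .\]
Let $W_j$ be $X_1$ for even $j$ and $X_2$ for odd $j$, and put
\begin{equation}\label{zigzag}
m_j:=X_0^{\,D-\sigma_j-G_j}\;W_j^{\,\sigma_{j-1}+G_j},\qquad1\le j\le s .
\end{equation}
Then $m_j$ has degree $D-k_j$. Moreover, $m_1$ is a power of $X_0$ and $m_s$ is a power of $W_s$.

\begin{lem}\label{sides}
Let $B\subseteq[1,s]$ with $|B|\ge2$. For the monomials \eqref{zigzag}, either $\ve(B)\ge e$, or
\[k_B\le\sigma_{s-1}\qquad\text{and}\qquad e\,c(B)\le\ve(B)\,c_{s-1}.\]
In particular, $\ve(B)\ge1$.
\end{lem}
\begin{proof}
If $s=2$, then $\ve(B)=e$. Assume $s\ge3$ and put $\lambda:=e/c_{s-1}$, so that $G_j=\lceil\lambda c_j\rceil$ for all $j<s$. Let $a:=\min B$ and $b:=\max B$.

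Suppose $B$ contains indices of both parities. Then $d_B=D-\sigma_b-G_b$, so $\ve(B)\ge G_b$. If $b=s$, this says $\ve(B)\ge e$. If $b<s$, then $k_B\le\sigma_{s-1}$ and $\ve(B)\ge\lambda c_b\ge\lambda c(B)$.

Suppose all indices in $B$ have the same parity. Then $d_B=D-\sigma_b-G_b+\sigma_{a-1}+G_a$. The index $b-1$ lies in $[a,b]$ but not in $B$, so
\[\ve(B)=G_b-G_a+k_{[a,b]}-k_B\ge G_{b-1}-G_a+1>\lambda(c_{b-1}-c_a).\]
Let $B'\subseteq[a,b-1]$ be obtained from $B$ by replacing $b$ with $b-1$. As $k_b\le k_{b-1}$, we have $k_B\le k_{B'}\le\sigma_{s-1}$. By \eqref{interval}, we also have $c(B)\le c(B')\le c_{b-1}-c_a$, which gives the second inequality.

The last statement follows because $c(B)>0$.
\end{proof}

\begin{prop}\label{many}
Let $k=(k_1,\ldots,k_s,0,\ldots,0)$, and suppose that
\[P':=p(e+\sigma_{s-1})-\sum_{j<s}p(k_j)<n-1\le P(e;k).\]
Then there is a good family of type $(e;k)$.
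\end{prop}
\begin{proof}
Take $m_1,\ldots,m_s$ as in \eqref{zigzag}. For $i\ne j$, the least common multiple of $m_i$ and $m_j$ has degree $D+\ve(\{i,j\})>D$. Hence the number of monomials of degree $D$ divisible by none of $m_1,\ldots,m_s$ is
\[p(D)+1-\sum_{j=1}^s\big(p(k_j)+1\big)=P(e;k)+1-s\ge n-s .\]
Choose $n-s$ of them as $m_{s+1},\ldots,m_n$, including all those that are powers of a variable. There are at most $N-1$ such powers, and \eqref{Plow} gives $n-1>P'\ge N+s-1$, so this is possible. The family now contains a power of each variable.

Let $|J|\ge2$ and $\ve:=\ve(J)<e$, and put $B:=J\cap[1,s]$. The sets of monomial multiples of degree $D$ of the $m_j$, for $j\in J$, are disjoint. They consist of multiples of a monomial of degree $d_J=D-k_B-\ve$. Counting them, we get
\begin{equation}\label{count}
|J|-1\le p(k_B+\ve)-p(k_B)+c(B).
\end{equation}
If $|B|\le1$, then $c(B)=0$ and $k_B\le k_1$, and \eqref{count} forces $\ve\ge1$. If $|B|\ge2$, then $\ve\ge\ve(B)$ and lemma~\ref{sides} applies. In both cases,
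\[1\le\ve<e,\qquad k_B\le\sigma_{s-1},\qquad c(B)\le\tfrac{\ve}{e}\,c_{s-1}.\]
By \eqref{count} and the convexity of $p$,
\[|J|-1\le\tfrac{\ve}{e}\big(p(\sigma_{s-1}+e)-p(\sigma_{s-1})+c_{s-1}\big)
   =\tfrac{\ve}{e}P'<\tfrac{\ve}{e}(n-1).\qedhere\]
\end{proof}

\subsection{Main theorem}

\begin{te}\label{mainmon}
Let $N\ge2$, $n\ge N+1$ and $1\le d_1\le\cdots\le d_n$. There is an $\mm$-primary family of monomials of these degrees whose syzygy bundle on $\pp^N$ is stable if and only if \eqref{A} and \eqref{B} hold and $(N;d_1,\ldots,d_n)\ne(2;2,2,2,2,2)$.
\end{te}
\begin{proof}
Conditions \eqref{A} and \eqref{B} are necessary by proposition~\ref{nec}. Five distinct quadratic monomials in three variables that include the squares contain all three multiples of some variable. These three give equality in \eqref{crit}, so the exception is necessary as well.

Conversely, let $(e;k)$ be the normal form of the degrees. It is admissible, and $k_1\ge\cdots\ge k_n$. Let $s\ge0$ be the least integer such that the type $(e;k_1,\ldots,k_s,0,\ldots,0)$, of length $n$, is admissible. If $s\ge1$, then $k_s\ge1$. By lemma~\ref{inflate}, it is enough to find a good family of this type.

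Proposition~\ref{many} does so if $s\ge2$, and proposition~\ref{one} if $s=1$. If $s=0$, we need $n\le\binom{e+N}{N}$ monomials of degree $e$. Theorem~\ref{known} provides them unless $(N,e,n)=(2,2,5)$. In that case $k_1\ge1$, since five quadrics are excluded, and we apply lemma~\ref{inflate} to the family of lemma~\ref{five}.
\end{proof}

\section{General forms on other varieties}\label{s3}

In this section $X$ is any variety as in our conventions. We show that the general family of every admissible type has a stable syzygy sheaf.

\subsection{Forms of the same degree}

The proof of Green's vanishing theorem \cite[theorem~3.a.1]{Gre84}, which Coand\u{a} applied to syzygy bundles of large rank \cite{Coa11}, uses forms dual to a set of general points. We attach several points to each form, and this covers every rank.

\begin{prop}\label{equal}
If $d\ge1$ and $2\le n\le\dim R_d$, then $n$ general forms of degree $d$ on $X$ have a stable syzygy sheaf.
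\end{prop}
\begin{proof}
We use the type $(d;0,\ldots,0)$. Put $\rho:=n-1$, and write $p(d)=m\rho+t$ with $m\ge1$ and $0\le t<\rho$.

\smallskip\noindent\textsc{Step 1: a special family.}
Choose $p(d)+m$ general points of $X$. For $0\le a\le d$, any $p(a)+1$ of them impose independent conditions on $R_a$. Divide them into sets $Z_1,\ldots,Z_n$, of which $t$ have $m+1$ points and $n-t\ge2$ have $m$ points. Call the corresponding indices large and small.

There are at most $p(d)$ points outside $Z_i$. So we can choose $f_i\in R_d$ vanishing at all of these, and at no point of $Z_i$. The $f_i$ are linearly independent. If $i$ is small, then $f_i$ is irreducible, because factors of positive degrees $a$ and $d-a$ could vanish at no more than $p(a)+p(d-a)<p(d)$ of the points. In particular, the $f_i$ with small index have no common factor.

\smallskip\noindent\textsc{Step 2: counting zeros.}
Suppose $E(f)$ is not stable. Then it has a saturated subsheaf $F$ of rank $r$ and degree $-a$, with $0<r<\rho$ and $a\rho\le rd$. Put $b:=d-a\ge1$. The sheaf $Q:=\OO^n/F$ is torsion-free of rank $n-r$ and degree $a$, and it maps to $\OO(d)$.

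Let $Q'\subseteq Q$ be the saturation of the subsheaf generated by the basis vectors with small index. Denote its rank by $q$ and its degree by $a'$. Then $0\le a'\le a$, as $Q'$ and $Q/Q'$ are generically generated by global sections. We have $q\ge2$, since otherwise the map $Q'\to\OO(d)$ would give a common factor of degree $d-a'>0$ of the $f_i$ with small index.

From the basis vectors, choose a basis of the generic fibre of $Q$ that contains $q$ vectors with small index. Let $I$ be the set of the $r$ indices not chosen. The Pl\"ucker coordinate $g_I\in R_a$ of $F$ is non-zero. For $i\in I$, evaluate \eqref{koszul} with $I'=I\setminus\{i\}$ at the points of $Z_i$. This shows that $g_I$ vanishes on $Z_I:=\bigcup_{i\in I}Z_i$. Hence
\begin{equation}\label{zeros}
mr\le|Z_I|=p(d)-(m+1)(\rho-r)+q-1\le p(a).
\end{equation}
In particular $a\ge1$, and so $\rho-r\le rb/a$. Since $\delta$ is strictly increasing, \eqref{zeros} and \eqref{half} give
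\begin{align*}
b\,\delta(a+1)+b-1&\le p(d)-p(a)\le(m+1)(\rho-r)-(q-1)\\
 &\le\frac{2mrb}{a}-1\le\frac{2b\,p(a)}{a}-1\le b\,\delta(a+1)+b-1 .
\end{align*}
Equality must hold throughout. Thus $m=1$, $q=2$ and $r=p(a)=|Z_I|$. All indices in $I$ are therefore small, and there are exactly $r+2$ small indices.

\smallskip\noindent\textsc{Step 3: the case of equality.}
Let $V\subseteq H^0(Q')$ be spanned by the basis vectors with small index. It has dimension $r+2$ and maps injectively to $R_d$. The Grassmannian of planes in $V$ has dimension $2r\ge r+1\ge\dim R_{a'}$. So the determinant map $\Lambda^2V\to R_{a'}$ kills a non-zero decomposable vector. This gives a saturated subsheaf $Q''\subseteq Q'$ of rank one with two independent sections. Its degree $a''$ satisfies $1\le a''\le a'$. Now
\[r+2\le\dim\big(V\cap H^0(Q'')\big)+h^0(Q'/Q'')\le p(a'')+p(a'-a'')+2\le p(a)+2 .\]
Again equality holds. By \eqref{super}, $a''=a$, and $V\cap H^0(Q'')$ has dimension $p(a)+1$. Hence the image of $V$ in $R_d$ contains $hR_a$ for some non-zero $h\in R_b$.

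This image vanishes at the $2t$ points of the large sets, and $R_a$ has no base point among them. So $h$ vanishes there, and $2t\le p(b)$. The total number of points is $p(d)+1=r+2+2t$, whence
\[p(d)\le p(a)+p(b)+1 .\]
By \eqref{super}, $a=b=1$, $p(1)=2$ and $p(2)=5$. It follows that $d=2$, $r=2$, $t=1$ and $n=5$. In all other cases $E(f)$ is stable, and lemma~\ref{closed} gives the result.

\smallskip\noindent\textsc{Step 4: five quadrics.}
Let $d=2$, $n=5$, $\dim R_1=3$ and $\dim R_2=6$. A basis $x,y,z$ of $R_1$ is algebraically independent. Indeed, a homogeneous relation of least degree would give a non-zero binary form in $y,z$ that vanishes in the domain $R/xR$, and one of its linear factors would then vanish there. So $R_j=K[x,y,z]_j$ for $j\le2$.

A destabilising subsheaf of $E(f)$ has rank $r\le3$ and degree at least $-r/2$. Its Pl\"ucker coordinates therefore have degree at most one. The Pl\"ucker relations and \eqref{koszul} are then identities in $K[x,y,z]$, and they define a destabilising subsheaf for the same five quadrics on $\pp^2$. By theorem~\ref{known}, this is impossible for general $f$.
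\end{proof}

\subsection{Forms of different degrees}

For sheaves, lemma~\ref{inflate} has a simpler counterpart. It is the basic double link of liaison theory \cite{LR83}.

\begin{lem}\label{link}
Let $f$ be a family of type $(e;k)$ of non-zero forms with no common factor, and let $k'\ge k$. Then there is such a family $f'$ of type $(e;k')$, with an isomorphism $E(f)\cong E(f')$ given by a diagonal matrix.
\end{lem}
\begin{proof}
We may assume that $k'$ is obtained by adding $1$ to $k_l$. Choose $0\ne x\in R_1$ not dividing $f_l$. Put $f_l':=f_l$, and $f_i':=xf_i$ for $i\ne l$. These forms have no common factor. The $l$th entry of any local syzygy of $f'$ is divisible by $x$, so multiplying the $l$th entry by $x$ gives the isomorphism.
\end{proof}

\begin{co}\label{positive}
If $j\ge2$ and $k_1,\ldots,k_j\ge1$, then the general family of type $(e;k_1,\ldots,k_j)$ has a stable syzygy sheaf.
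\end{co}
\begin{proof}
A family of type $(e;1,\ldots,1)$ consists of $j$ forms of degree $e+j-1$, and $j\le\dim R_{e+j-1}$. Apply proposition~\ref{equal} and lemmas~\ref{link} and~\ref{closed}.
\end{proof}

\begin{lem}\label{prefix}
Let $f$ be a general family of type $(e;k_1,\ldots,k_n)$, and let $j\ge2$ be such that $k_1,\ldots,k_j\ge1$. Let $F\subseteq E(f)$ be a non-zero subsheaf of degree $-\ve>-e$, and put $u:=\rk(F\cap A_j)$. Then $\ve\ge0$, and either $u=0$ or $eu<\ve(j-1)$.
\end{lem}
\begin{proof}
Only finitely many triples $(\rk F,\ve,u)$ are possible. Since $f$ is general, lemma~\ref{closed} shows that for every family $f'$ of the same type there is $F'\subseteq E(f')$ with $\deg F'\ge-\ve$ and $\rk(F'\cap A_j)\ge u$. By lemma~\ref{link}, the same holds for a general family $f'$ of type $(e;k_1,\ldots,k_j,0,\ldots,0)$.

For this last family, $F'/(F'\cap A_j)$ embeds in a trivial bundle. So $\deg(F'\cap A_j)\ge-\ve>-e$. By corollary~\ref{positive}, the sheaf $E(f')\cap A_j$ is stable of rank $j-1$ and degree $-e$. Its subsheaf $F'\cap A_j$ therefore has smaller rank. If this subsheaf is zero, then $u=0$ and $\ve\ge0$. Otherwise stability gives $0<e\rk(F'\cap A_j)<\ve(j-1)$.
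\end{proof}

The next proposition treats the types that lemma~\ref{link} does not reach.

\begin{prop}\label{dense}
Let $k_1\ge\cdots\ge k_n\ge0$ with $k_1\ge1$, and put $k^-:=(k_1-1,k_2,\ldots,k_n)$. If
\[P(e;k^-)<n-1\le P(e;k),\]
then $E(f)$ is stable for a general family $f$ of type $(e;k)$.
\end{prop}
\begin{proof}
Let $s$ be the number of positive $k_i$. The map $\bigoplus_{i\le s}R_{k_i}\to R_D$ given by $f_1,\ldots,f_s$ is injective. This is clear for $s=1$, and follows from corollary~\ref{positive} for $s\ge2$. The type is admissible, so the general forms $f_{s+1},\ldots,f_n$ are independent modulo its image. Hence $H^0(E(f))=0$.

Suppose $F\subseteq E(f)$ is saturated, of rank $r$ and degree $-\ve$, with $0<r<n-1$ and $\ve(n-1)\le er$. Then $\ve<e$.

\smallskip\noindent\textsc{Step 1: sections of the quotient.}
Let $Q:=A/F$, and let $Q_j$ be the saturation of the image of $A_j$ in $Q$. Let $I$ be the set of indices $j$ with $Q_j=Q_{j-1}$. Then $|I|=r$, $1\notin I$, and
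\[u_j:=|I\cap[1,j]|=\rk(F\cap A_j).\]
For $j\notin I$, the sheaf $Q_j/Q_{j-1}$ is torsion-free of rank one and receives a non-zero map from $\OO(k_j)$. Write its degree as $k_j+y_j$, with $y_j\ge0$. Since $\deg Q=|k|+\ve$,
\[y:=\sum_{j\notin I}y_j=\ve+k_I<e+|k|-k_1=d_1 .\]
The maps $\OO(k_1)\to Q_1\to\OO(D)$ give a factor of $f_1$ of degree $y_1<d_1$. As $f_1$ is irreducible, $y_1=0$.

Since $H^0(F)=0$, we have $h^0(A)\le h^0(Q)\le\sum_{j\notin I}\big(p(k_j+y_j)+1\big)$. Put $T:=k_2+y$. By convexity,
\begin{equation}\label{rank}
r+\sum_{i\in I}p(k_i)\le\sum_{j\notin I}\big(p(k_j+y_j)-p(k_j)\big)\le p(T)-p(k_2).
\end{equation}
In particular $y\ge1$.

\smallskip\noindent\textsc{Step 2: the position of $I$.}
We claim that $\ve\ge1$, that $2\notin I$ or $k_2=0$, and that
\begin{equation}\label{weights}
ey\le\ve d_1-k_2 .
\end{equation}
If $s=1$, then $k_2=0$, $y=\ve$ and $d_1=e$, so the claims hold.

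Let $s\ge2$, and apply lemma~\ref{prefix} for $2\le j\le s$. It gives $\ve\ge0$. If $\ve=0$, it gives $u_s=0$, hence $y=0$, which is false. So $\ve\ge1$, and
\[eu_j\le\ve(j-1)-1\qquad\text{for }2\le j\le s .\]
For $j=2$ this shows $2\notin I$. Multiply the $j$th inequality by $k_j-k_{j+1}$, where $k_{s+1}=0$, and add. The result is $ek_I\le\ve(|k|-k_1)-k_2$, which is \eqref{weights}.

\smallskip\noindent\textsc{Step 3: comparing ranks.}
Put $\eta:=\delta(T+1)-1$. We have $p(T)-p(k_2)\le y(\eta+1)$, and \eqref{half} gives $p(T)\le T+\eta T/2$. Since $p(k_i)\ge k_i$, it follows from \eqref{rank} that
\begin{equation}\label{upper}
r\le\ve+\eta\min(y,T/2).
\end{equation}

Let $\kappa\ge0$ be the sum of the entries of $k^-$ with index outside $I\cup\{2\}$. By step~2, $\kappa=|k|-1-k_2-k_I$. Put $L:=e-\ve+\kappa$, so that $T+L=D-1$. From $n-1>P(e;k^-)$, together with \eqref{rank} and \eqref{super}, we get
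\[n-1-r>p(T+L)-p(T)-p(\kappa).\]
By lemma~\ref{hopf}, $\delta(T+i)\ge\eta+\delta(i-1)$ for $1\le i\le L$. Also $p(L-1)-p(\kappa)\ge L-1-\kappa$. Therefore
\begin{equation}\label{lower}
n-1-r>\eta L+1+p(L-1)-p(\kappa)\ge\eta L+e-\ve .
\end{equation}

Finally, $d_1-y=L+1-(k_1-k_2)\le L+1$, so \eqref{weights} gives
\[(e-\ve)y\le\ve(L+1)-k_2 .\]
If $\ve\le k_2$, then $(e-\ve)y\le\ve L$. If $\ve>k_2$, then
\[(e-\ve)T\le\ve(L+1)+(e-\ve-1)k_2\le\ve(L+e-\ve)\le2\ve L .\]
In both cases $(e-\ve)\min(y,T/2)\le\ve L$. By \eqref{upper} and \eqref{lower},
\[(e-\ve)r\le\ve(e-\ve+\eta L)<\ve(n-1-r).\]
Thus $er<\ve(n-1)$, which contradicts the choice of $F$.
\end{proof}

\subsection{Main theorem}

\begin{te}\label{maingen}
Let $X$ be a smooth projective variety with $\Pic X=\zz\cdot\OO(1)$, where $\OO(1)$ is ample and $h^0(\OO(1))\ge3$. Let $n\ge2$ and $1\le d_1\le\cdots\le d_n$. The syzygy sheaf of general forms of these degrees is stable if and only if \eqref{A} and \eqref{B} hold.
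\end{te}
\begin{proof}
Necessity is proposition~\ref{nec}. For the converse we show, by induction on $|k|$, that the general family of any admissible type $(e;k)$ has a stable syzygy sheaf. The case $|k|=0$ is proposition~\ref{equal}. Otherwise, arrange the $k_i$ in decreasing order. If $(e;k^-)$ is admissible, apply the induction hypothesis and lemmas~\ref{link} and~\ref{closed}. If it is not, apply proposition~\ref{dense}.
\end{proof}

In particular, suppose $d\ge1$, $\OO(d)$ is globally generated and $\dim X+1\le n\le h^0(\OO(d))$. Then a general $n$-dimensional subspace of $H^0(\OO(d))$ is base point free and has a stable syzygy bundle. This answers \cite[question~2.4]{MS23} for $X$.

\begin{ex}
The theorem fails if $h^0(\OO(1))=2$, even in higher dimension. Over $\mathbb{C}$, let $X$ be a general hypersurface of degree $60$ in $\pp(1,1,3,4,5)$. It is a smooth threefold with $\Pic X=\zz\cdot\OO(1)$ \cite{Mor75}, and $R_j=\mathbb{C}[x,y]_j$ for $j\le2$. The degrees $2,2,2$ satisfy \eqref{A} and \eqref{B}. But $\syz(x^2,xy,y^2)\cong\OO(-3)^2$ is not stable.
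\end{ex}

\section{Harder--Narasimhan polygons}\label{s4}

In this section the degrees $1\le d_1\le\cdots\le d_n$ are arbitrary, with $n\ge2$. The Harder--Narasimhan polygon of a sheaf is the upper boundary of the convex hull of the points $(\rk F,\deg F)$, as $F$ runs over its subsheaves.

Let $t$ be the largest integer in $[2,n]$ with $(t-1)d_t<d_1+\cdots+d_t$. Let $(e;k_1,\ldots,k_t)$ be the normal form of $d_1,\ldots,d_t$, and put
\[D:=e+|k|,\qquad\rho:=\min\big(t-1,P(e;k)\big).\]

\begin{te}\label{HN}
For general forms on $X$ of degrees $d_1,\ldots,d_n$, the Harder--Narasimhan polygon of the syzygy sheaf has the following slopes on successive unit intervals:
\[\underbrace{-D,\ \ldots,\ -D}_{t-1-\rho},\quad
  \underbrace{-D-\tfrac{e}{\rho},\ \ldots,\ -D-\tfrac{e}{\rho}}_{\rho},\quad
  -d_{t+1},\ \ldots,\ -d_n .\]
For any forms of these degrees with no common factor, the polygon lies on or above this one. If $X=\pp^N$ and $n\ge N+1$, this polygon is attained by an $\mm$-primary family of monomials.
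\end{te}
\begin{proof}
We have $e\le t-1$, so \eqref{Plow} gives $e\le\rho$. If $t<n$, the choice of $t$ gives $d_{t+1}\ge(d_1+\cdots+d_t)/(t-1)>D$. Hence the listed slopes are non-increasing.

If $\rho<t-1$, then \eqref{Plow} also shows that $k_j=0$ for $\rho<j\le t$. So in all cases $f_1,\ldots,f_{\rho+1}$ is a family of the admissible type $(e;k_1,\ldots,k_{\rho+1})$, which is the normal form of its degrees. We claim that the polygon is as stated whenever this subfamily has no common factor and a semistable syzygy sheaf.

If $\rho<t-1$, the map $\bigoplus_{i\le\rho+1}R_{k_i}\to R_D$ is an injection between spaces of the same dimension. Then $f_{\rho+2},\ldots,f_t$ lie in the ideal of the preceding forms. So in all cases
\[\syz(f_1,\ldots,f_t)\cong\OO(-D)^{t-1-\rho}\oplus\syz(f_1,\ldots,f_{\rho+1}).\]
For $j>t$, the quotient $\syz(f_1,\ldots,f_j)/\syz(f_1,\ldots,f_{j-1})$ is torsion-free of rank one and degree $-d_j$. We obtain a filtration with semistable quotients of the listed non-increasing slopes, which proves the claim.

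The first statement now follows from theorem~\ref{maingen}. The second follows by applying lemma~\ref{closed} at the vertices of the polygon.

Let $X=\pp^N$ and $n\ge N+1$. If $\rho\ge N$, take the first $\rho+1$ monomials from theorem~\ref{mainmon}, or from theorem~\ref{known} in the case of five plane quadrics. If $\rho<N$, take $f_i=X_{i-1}^{d_i}$ for $i\le N+1$. The first $\rho+1$ of these have $\ve(J)\ge e$ whenever $|J|\ge2$, so theorem~\ref{brenner} applies. In both cases the remaining monomials may be chosen freely.
\end{proof}

\begin{co}\label{semi}
General forms on $X$ of degrees $d_1\le\cdots\le d_n$ have a semistable syzygy sheaf if and only if $d_n\le\mu$ and \eqref{B} holds. For $X=\pp^N$, with $N\ge2$ and $n\ge N+1$, these conditions hold if and only if some $\mm$-primary family of monomials of these degrees has a semistable syzygy bundle.
\end{co}
\begin{proof}
Necessity is proposition~\ref{nec}. Assume the conditions, and let $t'$ be the number of degrees smaller than $\mu$. Since $\sum_i(\mu-d_i)=\mu$, we have $t'\ge2$, and $d_1+\cdots+d_j=(j-1)\mu$ for all $j\ge t'$. Hence $t=t'$, and \eqref{B} says that $\rho=t-1$. All slopes in theorem~\ref{HN} are then equal to $-\mu$.
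\end{proof}

\begin{ob}
The remaining case of the problem, $N=1$, is elementary. Bundles on $\pp^1$ split, so stability means $n=2$, and semistability requires $\mu\in\zz$ and $d_n\le\mu$. Conversely, under these two conditions put $a_j:=\sum_{i\le j}(\mu-d_i)$ and $m_j:=X_0^{\mu-a_j}X_1^{a_{j-1}}$. This family is $\mm$-primary. Both $m_j$ and $m_{j+1}$ divide $X_0^{\mu-a_j}X_1^{a_j}$, which gives $n-1$ independent syzygies of degree $\mu$. The syzygy bundle is therefore $\OO(-\mu)^{n-1}$.
\end{ob}

\section{Open questions}\label{s5}

Theorem~\ref{maingen} does not cover varieties of Picard rank one that carry non-trivial, numerically trivial line bundles. Sarkar's theorem on complete linear systems \cite{Sar26} does allow them.

\begin{pr}
Does proposition~\ref{equal} hold for every ample line bundle on a smooth projective variety of Picard rank one, if all ample line bundles on it have at least three independent sections?
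\end{pr}

The thesis also asks about higher syzygy bundles \cite[problem~3.11]{MM09}. These need not be semistable, even for general forms of one degree.

\begin{ex}
Take $24$ general quartics on $\pp^3$ over $\mathbb{C}$. By Hochster and Laksov \cite{HL87}, general forms of degree $d$ generate a subspace of the largest possible dimension in degree $d+1$. So our quartics generate $R_5$, and hence $R_6$. They have $96-56=40$ independent syzygies in degree $5$, and $240-84=156$ in degree~$6$.

Let $G$ be the kernel of the surjection $\mathcal{F}\to\syz(f)$ in the sheafified minimal free resolution. As $4\cdot40>156$, the bundle $G(6)$ has a non-zero section. But $\deg\mathcal{F}(6)\le40$ and $\deg\syz(f)(6)=42$, so $\deg G(6)<0$. Thus $G$ is not semistable.
\end{ex}

\begin{pr}
For which degrees are the higher syzygy bundles of general forms on $\pp^N$ semistable?
\end{pr}

\end{document}
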